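\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\prp}[1]{\textsf{#1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\f}{\varphi}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Qrfsi}{\mathcal{Q}_{\mathrm{RFSI}}}
\newcommand{\Qfsi}{\mathcal{Q}_{\mathrm{FSI}}}
\DeclareMathOperator{\Con}{Con}
\newcommand{\Conq}{\Con_{\Q}}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\setlist[enumerate]{leftmargin=1.2cm,itemsep=0cm,topsep=0.15cm}

\title{Short proofs of the transfer theorems for\\ finitely subdirectly irreducible algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fussner and Metcalfe proved two main theorems relating a quasivariety $\Q$ to its class $\Qrfsi$ of relatively finitely subdirectly irreducible algebras. The first says that, under relative congruence-distributivity, the $\Q$-congruence extension property passes from $\Qrfsi$ to $\Q$. The second says that, if $\Q$ has this property and $\Qrfsi$ is closed under subalgebras, amalgamation in $\Q$ is equivalent to one-sided amalgamation in $\Qrfsi$. We derive both theorems, in full generality, from one short lemma. Given a meet-irreducible $\Q$-congruence $\Theta$ of a subalgebra, take a $\Q$-congruence of the whole algebra that is maximal among those whose restriction is contained in $\Theta$. The lemma consists of two observations about this congruence. Applied in one order they give the first theorem, and in the other order, the second. The transfer theorem for transferable injections needs just one of them.
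\end{abstract}

\section{Introduction}\label{s:intro}

This paper concerns three closely related properties of classes of algebras: congruence extension, amalgamation, and transferability of injections (see~\cite{KMPT83,Met25} for surveys). Building on~\cite{GL71,Dav77,MMT14}, Fussner and Metcalfe~\cite{FM24} gave conditions under which each of them can be tested on the relatively finitely subdirectly irreducible members of a quasivariety. Their theorems have since become standard tools. For example, the essential amalgamation criterion of Fussner and Santschi~\cite{FS24a,FS24b}, which led to the classification of the varieties of BL-algebras with amalgamation, is deduced from them. Our contribution is a simpler proof of these theorems, in which a single construction serves for all three properties.

We begin with terminology, which follows~\cite{FM24}; background may be found in~\cite{BS81,Gor98}. Let $\Q$ be a quasivariety and $\m{A}\in\Q$. We write $\Con\m{A}$ for the congruence lattice of $\m{A}$, $\Delta_A$ for its least element, and $\Conq\m{A}$ for the lattice of \emph{$\Q$-congruences}, that is, congruences $\Theta$ with $\m{A}/\Theta\in\Q$. If $\Conq\m{A}$ is distributive for every $\m{A}\in\Q$, then $\Q$ is \emph{relatively congruence-distributive}. A lattice element is \emph{meet-irreducible} if it is not the meet of two strictly larger elements; in particular, a greatest element is meet-irreducible. The class $\Qrfsi$ of \emph{relatively finitely subdirectly irreducible} algebras consists of those $\m{A}\in\Q$ for which $\Delta_A$ is meet-irreducible in $\Conq\m{A}$. Using $\Con\m{A}$ here instead defines the class $\Qfsi$. For a variety, the relative and absolute notions agree, so every result below includes the corresponding result for varieties.

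Besides Zorn's Lemma and the homomorphism and correspondence theorems, our proofs rely only on the following textbook facts (see~\cite{Gor98}).
\begin{enumerate}[label=(F\arabic*)]
\item Intersections of $\Q$-congruences, and unions of non-empty chains of $\Q$-congruences, are $\Q$-congruences. So are their preimages under homomorphisms between members of $\Q$, and in particular their restrictions to subalgebras.
\item A $\Q$-congruence $\Theta$ is meet-irreducible in $\Conq\m{A}$ exactly when $\m{A}/\Theta\in\Qrfsi$.
\item Each $\Q$-congruence is an intersection of meet-irreducible ones. Thus each member of $\Q$ embeds into a product of members of $\Qrfsi$.
\end{enumerate}

Let $\m{A}$ be a subalgebra of $\m{B}\in\Q$, written $\m{A}\le\m{B}$. We say that $\Theta\in\Conq\m{A}$ \emph{extends to $\m{B}$} if $\Theta=\Psi\cap A^2$ for some $\Psi\in\Conq\m{B}$. If all $\Q$-congruences of all subalgebras of $\m{B}$ extend to $\m{B}$, then $\m{B}$ has the \emph{$\Q$-congruence extension property} ($\Q$-\prp{CEP}), and a class has this property when all its members do. In Section~\ref{s:cep}, we prove that the $\Q$-\prp{CEP} passes from $\Qrfsi$ to $\Q$ whenever $\Q$ is relatively congruence-distributive (Theorem~\ref{t:cep}). This result of~\cite{FM24} generalizes a theorem of Davey~\cite[Theorem~3.3]{Dav77}.

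The proof in~\cite{FM24} is by contradiction. It fixes a pair $\lan a,b\ran$ witnessing that $\Theta$ does not extend, maximizes $\Psi$ subject to $\lan a,b\ran\notin(\Psi\cap A^2)\lor\Theta$, and then follows the pair through several quotients, using a lemma on images of generated congruences adapted from~\cite{BP97}. We instead take $\Theta$ to be meet-irreducible and maximize $\Psi$ subject to
\[
\Psi\cap A^2\subseteq\Theta.
\]
This $\Psi$ turns out to be the required extension (Lemma~\ref{l:max}), so no witnessing pair or generated congruence of $\m{B}$ is needed. The ingredients have clear precedents. Reduction to meet-irreducible congruences goes back to Kiss~\cite[Lemma~1.3]{Kis85} and is recorded in~\cite[Lemma~2.1]{FM24}.\footnote{Results of~\cite{FM24} are numbered here as in the preprint version.} Congruences that are maximal with a \emph{prescribed} restriction occur in~\cite[Lemma~3]{GL71} and~\cite[Lemma~2.6]{FM24}, and the latter result is absorbed into our lemma. Distributivity is used as in the proof of J\'onsson's Lemma~\cite{Jon67}.

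The remaining properties concern diagrams. An \emph{injective span} in a class $\K$ is a tuple $\lan\m{A},\m{B},\m{C},\f_B,\f_C\ran$, where $\m{A},\m{B},\m{C}\in\K$, $\f_B\colon\m{A}\to\m{B}$ is an embedding, and $\f_C\colon\m{A}\to\m{C}$ is a homomorphism. We call $\m{C}$ its \emph{target}, and call the span \emph{doubly injective} if $\f_C$ is also an embedding. A \emph{completion} of an injective span in a class $\K'$ is a triple $\lan\m{D},\psi_B,\psi_C\ran$, where $\m{D}\in\K'$, $\psi_B\colon\m{B}\to\m{D}$ is a homomorphism, $\psi_C\colon\m{C}\to\m{D}$ is an embedding, and $\psi_B\f_B=\psi_C\f_C$. A completion is an \emph{amalgam} if $\psi_B$ is also an embedding. The class $\K$ has
\begin{enumerate}[label=(\roman*)]
\item the \emph{amalgamation property} (\prp{AP}) if its doubly injective spans have amalgams in $\K$;
\item the \emph{one-sided amalgamation property} (\prp{1AP}) if its doubly injective spans have completions in $\K$;
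\item the \emph{transferable injections property} (\prp{TIP}) if its injective spans have completions in $\K$;
\item the \emph{extension property} (\prp{EP}) if its injective spans with $\f_C$ surjective have completions in $\K$.
\end{enumerate}

In Section~\ref{s:ap}, we prove that the \prp{AP} for $\Q$ is equivalent to the \prp{1AP} for $\Qrfsi$, provided that $\Q$ has the $\Q$-\prp{CEP} and $\Qrfsi$ is closed under subalgebras (Theorem~\ref{t:ap}). In~\cite{FM24}, the passage from $\Qrfsi$ to $\Q$ rests on a second maximality lemma, the point-separation lemma of Gr\"atzer and Lakser~\cite[Lemma~2]{GL71}, and a quasivariety version of the criterion of Metcalfe, Montagna, and Tsinakis~\cite[Theorem~9]{MMT14}. We keep the underlying idea of~\cite{GL71}, which is to amalgamate irreducible quotients and take a product, but aim for the \prp{TIP} rather than the \prp{AP}. The stronger property is easier to prove. Since $\f_C$ need not be injective, the target can be treated one factor at a time, as in the familiar proof that a product of injective algebras is injective (cf.~\cite{Ban70}). Lemma~\ref{l:max} then deals with each factor.

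In Section~\ref{s:tip}, the same argument yields the transfer theorem for the \prp{TIP} (Theorem~\ref{t:tip}). The proof in~\cite{FM24} splits the \prp{TIP} into the \prp{EP} and the \prp{1AP}, following~\cite[Lemma~1.7]{Bac72}, and depends on both earlier theorems; ours depends on neither. We end with the transfer theorem for the \prp{EP} (Theorem~\ref{t:ep}).

\section{The Congruence Extension Property}\label{s:cep}

All our proofs are based on the following lemma.

\begin{Lemma}\label{l:max}
Let $\Q$ be a quasivariety, let $\m{A}\le\m{B}\in\Q$, and let $\Theta\in\Conq\m{A}$ be meet-irreducible. Then some $\Psi\in\Conq\m{B}$ is maximal subject to $\Psi\cap A^2\subseteq\Theta$, and the following hold for any such $\Psi$.
\begin{enumerate}[label=(\alph*)]
\item If $\Conq\m{A}$ is distributive or $\Psi\cap A^2=\Theta$, then $\m{B}/\Psi\in\Qrfsi$.
\item If $\m{B}/\Psi$ has the $\Q$-\prp{CEP}, then $\Psi\cap A^2=\Theta$.
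\end{enumerate}
\end{Lemma}
\begin{proof}
The constraint is satisfied by $\Delta_B$ and preserved by unions of non-empty chains, so $\Psi$ exists by Zorn's Lemma.

(a) Let $\Psi=\Psi_1\cap\Psi_2$ in $\Conq\m{B}$, and put $\Theta_i:=\Theta\lor(\Psi_i\cap A^2)$ in $\Conq\m{A}$. Then
\[
\Theta_1\cap\Theta_2=\Theta\lor(\Psi\cap A^2)=\Theta,
\]
in the first case by distributivity, and in the second because $\Theta_i=\Psi_i\cap A^2$. So $\Theta_i=\Theta$ for some $i\in\{1,2\}$. This means that $\Psi_i\cap A^2\subseteq\Theta$, and maximality gives $\Psi_i=\Psi$. Now apply (F2).

(b) Let $\pi\colon\m{B}\to\m{B}/\Psi$ be the quotient map. Since $\Theta$ contains the kernel $\Psi\cap A^2$ of $\pi|_A$, it is the preimage under $\pi|_A$ of a $\Q$-congruence of $\pi[\m{A}]$. Extend that $\Q$-congruence to $\m{B}/\Psi$, and let $\Phi\in\Conq\m{B}$ be the preimage of the extension under $\pi$. Then $\Phi\supseteq\Psi$ and $\Phi\cap A^2=\Theta$, and maximality gives $\Phi=\Psi$.
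\end{proof}

The first transfer theorem is obtained by applying (a) and then (b).

\begin{Theorem}[{\cite[Theorem~2.3]{FM24}}]\label{t:cep}
A relatively congruence-distributive quasivariety $\Q$ has the $\Q$-\prp{CEP} if and only if $\Qrfsi$ does.
\end{Theorem}
\begin{proof}
Necessity is clear. Assume that $\Qrfsi$ has the $\Q$-\prp{CEP}, and let $\m{A}\le\m{B}\in\Q$. Restriction to $A$ commutes with intersections, so by (F3) we need only extend each meet-irreducible $\Theta\in\Conq\m{A}$. Choose $\Psi$ as in Lemma~\ref{l:max}. Then $\m{B}/\Psi\in\Qrfsi$ by part (a), and therefore $\Psi\cap A^2=\Theta$ by part (b).
\end{proof}

\begin{Remark}\label{r:fsi}
The statement in~\cite{FM24} also quotes Dziobiak's result~\cite[Theorem~2.3]{Dz89} that $\Qrfsi=\Qfsi$ for every relatively congruence-distributive quasivariety $\Q$. We never use this equality, but verify it for completeness. Clearly $\Qfsi\subseteq\Qrfsi$. Conversely, let $\m{A}\in\Qrfsi$ and $\Theta_1\cap\Theta_2=\Delta_A$ in $\Con\m{A}$. Consider the subalgebra of $\m{A}^3$ with universe
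\[
S:=\{\lan a_1,a_2,a_3\ran\mid\lan a_1,a_3\ran\in\Theta_1\text{ and }\lan a_2,a_3\ran\in\Theta_2\}.
\]
The kernels $\Phi_1,\Phi_2,\Phi_3$ of its projections onto $\m{A}$ are meet-irreducible $\Q$-congruences with $\Phi_1\cap\Phi_2\subseteq\Phi_3$. By distributivity, $\Phi_3=(\Phi_3\lor\Phi_1)\cap(\Phi_3\lor\Phi_2)$, so by symmetry we may assume $\Phi_1\subseteq\Phi_3$. For $\lan a,b\ran\in\Theta_1$, the elements $\lan a,a,a\ran$ and $\lan a,b,b\ran$ of $S$ are related by $\Phi_1$, so $a=b$. Thus $\Theta_1=\Delta_A$.
\end{Remark}

\section{The Amalgamation Property}\label{s:ap}

We start with two observations on completions that hold in every quasivariety.

\begin{Lemma}\label{l:target}
Let $\Q$ be a quasivariety.
\begin{enumerate}[label=(\alph*)]
\item If an injective span in $\Qrfsi$ has a completion in $\Q$, then it has one in $\Qrfsi$.
\item If every injective span in $\Q$ with target in $\Qrfsi$ has a completion in $\Q$, then $\Q$ has the \prp{TIP}.
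\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $\lan\m{D},\psi_B,\psi_C\ran$ be a completion in $\Q$, and identify the target $\m{C}$ with its image in $\m{D}$. Apply Lemma~\ref{l:max} to $\m{C}\le\m{D}$ and $\Delta_C$. The resulting $\Psi$ necessarily satisfies $\Psi\cap C^2=\Delta_C$, so $\m{D}/\Psi\in\Qrfsi$, and the quotient map is injective on $C$. Compose it with $\psi_B$ and $\psi_C$.

(b) Given an injective span $\lan\m{A},\m{B},\m{C},\f_B,\f_C\ran$ in $\Q$, use (F3) to choose homomorphisms $\chi_i\colon\m{C}\to\m{C}_i\in\Qrfsi$ ($i\in I$) that are jointly injective. Each span $\lan\m{A},\m{B},\m{C}_i,\f_B,\chi_i\f_C\ran$ has a completion $\lan\m{D}_i,\psi^i_B,\psi^i_C\ran$ in $\Q$. The product $\prod_{i\in I}\m{D}_i$, with the maps $b\mapsto(\psi^i_B(b))_{i\in I}$ and $c\mapsto(\psi^i_C\chi_i(c))_{i\in I}$, completes the given span.
\end{proof}

For the second transfer theorem, we apply the two parts of Lemma~\ref{l:max} in the opposite order. Conditions (1)--(5) below are those of~\cite{FM24}, and (6) is added to shorten the proof. The arguments for (1)\,$\Rightarrow$\,(3) and (3)\,$\Rightarrow$\,(4) are essentially the original ones.

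\begin{Theorem}[{cf.~\cite[Theorem~3.3]{FM24}}]\label{t:ap}
Suppose that a quasivariety $\Q$ has the $\Q$-\prp{CEP} and that $\Qrfsi$ is closed under subalgebras. Then these conditions are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\Q$ has the \prp{AP}.
\item $\Q$ has the \prp{1AP}.
\item $\Qrfsi$ has the \prp{1AP}.
\item Each doubly injective span in $\Qrfsi$ can be amalgamated in a product of two members of $\Qrfsi$.
\item Each doubly injective span in $\Qrfsi$ can be amalgamated in $\Q$.
\item $\Q$ has the \prp{TIP}.
\end{enumerate}
\end{Theorem}
\begin{proof}
The implications (4)\,$\Rightarrow$\,(5) and (6)\,$\Rightarrow$\,(2) are trivial, and (1)\,$\Rightarrow$\,(3) follows from Lemma~\ref{l:target}(a).

(2)\,$\Rightarrow$\,(1) and (3)\,$\Rightarrow$\,(4). Complete the given doubly injective span twice, the second time with $\m{B}$ and $\m{C}$ interchanged, and take the product of the two completions. This is an amalgam, since $\m{C}$ is embedded in the first coordinate and $\m{B}$ in the second.

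(5)\,$\Rightarrow$\,(6). By Lemma~\ref{l:target}(b), it suffices to complete an injective span $\lan\m{A},\m{B},\m{C},\f_B,\f_C\ran$ in $\Q$ with $\m{C}\in\Qrfsi$, and we may take $\f_B$ to be an inclusion. Let $\Theta:=\ker(\f_C)$. Then $\m{A}/\Theta$ embeds into $\m{C}$, so it lies in $\Qrfsi$ and $\Theta$ is meet-irreducible. Choose $\Psi$ as in Lemma~\ref{l:max}. Then $\Psi\cap A^2=\Theta$ by part (b), and therefore $\m{B}/\Psi\in\Qrfsi$ by part (a). So the induced maps
\[
\m{B}/\Psi\longleftarrow\m{A}/\Theta\longrightarrow\m{C}
\]
form a doubly injective span in $\Qrfsi$, which has an amalgam $\lan\m{D},\psi_B,\psi_C\ran$ in $\Q$. With $\pi\colon\m{B}\to\m{B}/\Psi$ the quotient map, $\lan\m{D},\psi_B\pi,\psi_C\ran$ completes the original span.
\end{proof}

\section{Transferable Injections and the Extension Property}\label{s:tip}

If all injective spans in $\Qrfsi$ can be completed, the last argument needs only the inclusion $\Psi\cap A^2\subseteq\Theta$. Under distributivity, part (a) of Lemma~\ref{l:max} is then enough.

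\begin{Theorem}[{\cite[Theorem~4.3]{FM24}}]\label{t:tip}
Suppose that a quasivariety $\Q$ is relatively congruence-distributive and that $\Qrfsi$ is closed under subalgebras. Then $\Q$ has the \prp{TIP} if and only if $\Qrfsi$ does.
\end{Theorem}
\begin{proof}
Necessity follows from Lemma~\ref{l:target}(a). For sufficiency, by Lemma~\ref{l:target}(b), we need only complete the span given by $\m{A}\le\m{B}\in\Q$ and a homomorphism $\f_C\colon\m{A}\to\m{C}\in\Qrfsi$. As before, $\Theta:=\ker(\f_C)$ is meet-irreducible. Lemma~\ref{l:max}(a) provides a $\Psi\in\Conq\m{B}$ with $\Psi\cap A^2\subseteq\Theta$ and $\m{B}/\Psi\in\Qrfsi$. By closure under subalgebras, the induced maps
\[
\m{B}/\Psi\longleftarrow\m{A}/(\Psi\cap A^2)\longrightarrow\m{C}
\]
form an injective span in $\Qrfsi$. If $\lan\m{D},\psi_B,\psi_C\ran$ completes it and $\pi\colon\m{B}\to\m{B}/\Psi$ is the quotient map, then $\lan\m{D},\psi_B\pi,\psi_C\ran$ completes the original span.
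\end{proof}

Finally, the usual translation between congruences and diagrams (cf.~\cite[Lemma~1.2]{Bac72} and~\cite[Section~2]{FM24}) gives the diagrammatic form of Theorem~\ref{t:cep}.

\begin{Theorem}[{\cite[Theorem~2.12]{FM24}}]\label{t:ep}
Under the hypotheses of Theorem~\ref{t:tip}, these conditions are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\Q$ has the $\Q$-\prp{CEP}.
\item $\Q$ has the \prp{EP}.
\item $\Qrfsi$ has the $\Q$-\prp{CEP}.
\item $\Qrfsi$ has the \prp{EP}.
\end{enumerate}
\end{Theorem}
\begin{proof}
Up to isomorphism, an injective span in $\Q$ with $\f_C$ surjective has the form $\m{B}\ge\m{A}\to\m{A}/\Theta$, where $\Theta\in\Conq\m{A}$. It has a completion in $\Q$ exactly when $\Theta$ extends to $\m{B}$. Indeed, a completion $\lan\m{D},\psi_B,\psi_C\ran$ gives the extension $\ker(\psi_B)$, and an extension $\Psi$ gives the completion $\m{B}/\Psi$ with its natural maps.

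This proves (1)\,$\Rightarrow$\,(2), and Lemma~\ref{l:target}(a) gives (2)\,$\Rightarrow$\,(4). For (4)\,$\Rightarrow$\,(3), let $\m{A}\le\m{B}\in\Qrfsi$. If $\Theta$ is meet-irreducible, the span above lies in $\Qrfsi$, so $\Theta$ extends to $\m{B}$. By (F3), every $\Q$-congruence of $\m{A}$ then extends to $\m{B}$. Lastly, (3)\,$\Rightarrow$\,(1) is Theorem~\ref{t:cep}.
\end{proof}

\end{document}
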